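\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\BU}{\underline{\mathscr{S}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\by}{\boldsymbol{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\medskip\noindent{\em Proof:}}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Wedge-locality of multiplicative deformations and Wick's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Lechner, an infinite family of multiplicative deformations of the Borchers-Uhlmann algebra turns generalized free fields into fields localized in wedges. Here a short proof of this theorem is given, for test functions of any degree, any quasi-free vacuum state, and any space-time dimension. In the Wick expansion of the commutator each diagram cancels separately, and the cancellation is an instance of the locality of the undeformed two-point function.
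\end{abstract}

\section{Introduction}

Quantum fields with non-trivial scattering can be obtained by deforming free ones if one only asks for localization in wedges. The basic example is the warped convolution \cite{GL07,BS08,BLS11}, which inserts phases $e^{ip\cdot Qk}$ into the tensor product of test functions \cite{GL08}. Lechner \cite{Le12} replaced the exponential by a general phase function $R$ whose Fourier transform has half-sided support. His main result \cite[Thm.~3.10]{Le12} states that these deformations are wedge-local in all quasi-free vacuum states. It underlies the models constructed in that paper, which in two dimensions have factorizing S-matrices.

The original proof first identifies the representation space with a Fock space, in order to restrict to a dense set of test vectors. It then controls the supports of four deformed products in many variables, expands these in series of product functions to exchange two blocks of variables, and removes the resulting mismatch of phases by a combinatorial compatibility result \cite[Prop.~3.3, Prop.~3.7, Lemmas~3.8, 3.9]{Le12}.

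Shorter arguments are known for parts of the theorem. For test functions of degree one and a single mass shell, one can compute with deformed creation and annihilation operators and shift a rapidity contour \cite{Le03,GL07,Al12,Pl12}. For exponential $R$ and degree one, there is a direct proof by Soloviev \cite{So13}. The general case does not follow from degree one by the Leibniz rule, because a product of deformed fields is smeared with the {\em deformed} product of the test functions, and that product does not preserve supports.

In this paper we prove the full theorem directly from Wick's rule. The two orderings of the commutator are sums over the same diagrams with the same integrand, and differ only in the direction of the lines joining the two fields. We reverse these lines one at a time, keeping all other momenta fixed. Each reversal is a statement about two test functions of one variable, and follows from the locality of the two-point function. No Fock space, density argument, product expansion or analytic continuation is needed.

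Several ingredients come from earlier work. The way in which the spectrum condition and the half-sided support move a test function into its wedge is taken from \cite{BS08} and \cite[Prop.~3.7]{Le12}, see also \cite{LW11}. We need it in one variable only, and prove it below. The equality of the two integrands and the subsequent rewriting of their phase appear, for exponential $R$ and degree one, in \cite[Sect.~III]{So13}. Keeping track of phases diagram by diagram is familiar from non-commutative field theory \cite{Fi96}, and diagrams are combined with analytic continuation in the study of twisted Araki-Woods algebras \cite{CL22}. The reduction to a single line appears to be new.

In Section~\ref{sec:setting} we define the deformed products, the states and the fields. Section~\ref{sec:locality} contains the theorem and its proof, and Section~\ref{sec:conclusions} our conclusions.

\section{Deformed products and quasi-free states}\label{sec:setting}

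We work on Minkowski space $\Rl^d$, $d\geq2$, with closed forward light cone $\overline{V_+}$, right wedge $W_0:=\{x:x^1>|x^0|\}$ and left wedge $W_0'=-W_0$. The Borchers-Uhlmann algebra is $\BU=\bigoplus_{n\geq0}\Ss_n$, $\Ss_n:=\Ss(\Rl^{nd})$, with the product $\ot$ and the involution $f_n^*(x_1,...,x_n)=\overline{f_n(x_n,...,x_1)}$. We write $f\in\BU(O)$ if each component $f_n$, $n\geq1$, is supported in $O^{\times n}$. The Fourier transform $f\mapsto\tilde f$ has the kernel $(2\pi)^{-d/2}e^{ip\cdot x}$ in each variable.

\begin{definition}
\begin{enumerate}
\item[i)] A deformation function is a smooth function $R:\Rl\to\Cl$ with polynomially bounded derivatives such that $R(0)=1$,
\[
 R(-t)=\overline{R(t)}=R(t)^{-1}\,,\qquad R(t)=\int ds\,r(s)\,e^{ist}\,,
\]
where $r$ is a tempered distribution supported in $[0,\infty)$.
\item[ii)] A real $(d\times d)$-matrix $Q$ is admissible if it is antisymmetric for the Minkowski product and $Q\overline{V_+}\subset\overline{W_0}$.
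\end{enumerate}
\end{definition}

We fix such $R$ and $Q$. The deformation map $\rho$ multiplies $\tilde f_n$ by $\prod_{i<m}R(-p_i\cdot Qp_m)$, and the opposite map $\rho'$ is obtained by replacing $Q$ with $-Q$.\footnote{In \cite{Le12}, $d$ is even, $Q$ is also required to commute with the proper orthochronous Lorentz transformations preserving $W_0$, and $\rho'$ is defined as $\alpha_j\rho\,\alpha_j$. Here $j$ reverses $x^0$ and $x^1$, and $\alpha_jf=\overline{f\circ j}$. As $-j$ is one of these transformations, $jQj=Q$. So $\alpha_j\rho\,\alpha_j$ multiplies by $\prod\overline{R(-jp_i\cdot Qjp_m)}=\prod R(p_i\cdot Qp_m)$, and the two definitions agree.} Both are linear homeomorphisms of $\BU$ preserving unit and involution. They define the products $f\ot_\rho g:=\rho^{-1}(\rho(f)\ot\rho(g))$ and, likewise, $f\ot_{\rho'}g$. For finite lists of momenta $\bp$ and $\bk$, put
\[
 E(\bp,\bk):=\prod_{i,m}R(p_i\cdot Qk_m)\,.
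\]
Then, for homogeneous $f,g$,
\begin{equation}\label{eq:products}
\begin{aligned}
 (f\ot_\rho g)^\sim(\bp,\bk)&=E(\bp,\bk)\,\tilde f(\bp)\,\tilde g(\bk)\,,\\
 (f\ot_{\rho'} g)^\sim(\bp,\bk)&=E(\bk,\bp)\,\tilde f(\bp)\,\tilde g(\bk)\,.
\end{aligned}
\end{equation}
The phase $E$ ignores the order within each list and is multiplicative under concatenation of lists. By the properties of $R$ and the antisymmetry of $Q$,
\[
 E(\bk,\bp)=E(-\bp,\bk)=E(\bp,-\bk)=E(\bp,\bk)^{-1}\,,\qquad E(\bp,\bp)=1\,.
\]
In particular, a pair of entries $q,-q$ can be deleted from either argument. Call a list {\em paired} if it splits into such pairs. If $(\bl,\bp,\bk)$ is paired, then $1=E(\bp,(\bl,\bp,\bk))=E(\bp,\bl)E(\bp,\bk)$. Thus
\begin{equation}\label{eq:rule}
 E(\bp,\bk)=E(\bl,\bp)\qquad\text{if }(\bl,\bp,\bk)\text{ is paired.}
\end{equation}

Now let $\om$ be a quasi-free, translationally invariant state on $\BU$ satisfying the spectrum condition. By the Bochner-Schwartz theorem, its two-point function is
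\[
 \om(F\ot G)=\int dw(q)\,\tilde F(-q)\,\tilde G(q)\,,\qquad F,G\in\Ss_1\,,
\]
with a positive tempered measure $w$, and the spectrum condition says that $w$ is supported in $\overline{V_+}$. Being quasi-free means that $\om$ obeys {\em Wick's rule}: for $h\in\Ss_n$,
\begin{equation}\label{eq:wick}
 \om(h)=\sum_\pi\int\prod_{\substack{\{i,m\}\in\pi\\ i<m}}dw(q_{im})\;\tilde h(p_1,...,p_n)\Big|_{p_i=-q_{im},\;p_m=q_{im}}\,,
\end{equation}
where $\pi$ runs over the partitions of $\{1,...,n\}$ into pairs. We picture each pair as a {\em line} directed from left to right, which carries $-q$ at its start and $q\in\overline{V_+}$ at its end. All these integrals converge absolutely, and they only involve paired lists.

Let $\Psi(v)$ be the vector representing $v\in\BU$ in the GNS space of $\om$, so that $\langle\Psi(u),\Psi(v)\rangle=\om(u^*\ot v)$, and let $\DD:=\Psi(\BU)$. Equations \eqref{eq:products}--\eqref{eq:wick} give
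\begin{equation}\label{eq:compatible}
 \om(u\ot(f\ot_\rho v))=\om((u\ot_\rho f)\ot v)\,,\qquad u,f,v\in\BU\,,
\end{equation}
and the same for $\rho'$. For $u=1$, this says that $\om$ is compatible with $\rho$ and $\rho'$ in the sense of \cite{Le12}, so all three products give the same GNS scalar product. Moreover, \eqref{eq:compatible} shows that $\Psi(v)=0$ implies $\Psi(f\ot_\rho v)=0$, and likewise for $\rho'$. The GNS representations of the two deformed algebras are therefore given on $\DD$ by the well-defined {\em deformed fields}
\[
 \phi^\rho(f)\Psi(v):=\Psi(f\ot_\rho v)\,,\qquad
 \phi^{\rho'}(g)\Psi(v):=\Psi(g\ot_{\rho'}v)\,.
\]

\section{Wedge-locality of the deformed fields}\label{sec:locality}

From now on $\om$ is also assumed to vanish on the locality ideal. We only use that $\om(F\ot G)=\om(G\ot F)$ for $F,G\in\Ss_1$ with spacelike separated supports.

\begin{lemma}\label{lem:twopoint}
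Let $F,G\in\Ss_1$ be supported in $\overline{W_0}$ and $\overline{W_0'}$, respectively. For a finite list $\by$ of vectors in $\overline{V_+}$, define $G_{\by}\in\Ss_1$ by $\tilde G_{\by}(q):=E(\by,q)\,\tilde G(q)$. Then
\[
 \om(F\ot G_{\by})=\om(G_{\by}\ot F)\,.
\]
\end{lemma}
\begin{proof}
For a single $y\in\overline{V_+}$ we have $E(y,q)=R(a\cdot q)$ with $a:=-Qy\in\overline{W_0'}$. If $a=0$, then $G_y=G$. Otherwise $G_y(x)=\int ds\,r(s)\,G(x-sa)$ is the convolution of $G$ with a tempered distribution supported on the ray $[0,\infty)\,a$. Since $\overline{W_0'}$ is a closed convex cone, it contains the support of $G_y$, and by iteration that of $G_{\by}$. After translating $F$ by $\varepsilon>0$ in the $x^1$-direction, its support lies spacelike to $\overline{W_0'}$, so the identity holds by locality. Now let $\varepsilon\to0$.
\end{proof}

The following is \cite[Thm.~3.10]{Le12}, with closed wedges in place of open ones.

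\begin{theorem}\label{thm:main}
Let $R$ be a deformation function and $Q$ an admissible matrix. Let $\om$ be a quasi-free, translationally invariant state on $\BU$ which satisfies the spectrum condition and vanishes on the locality ideal. Then $\rho$ is wedge-local in $\om$:
\[
 [\phi^\rho(f),\,\phi^{\rho'}(g)]\,\Psi=0
 \qquad\text{for all }f\in\BU(\overline{W_0}),\;g\in\BU(\overline{W_0'}),\;\Psi\in\DD\,.
\]
\end{theorem}
\begin{proof}
We have to show that for all $u,v\in\BU$,
\begin{equation}\label{eq:claim}
 \om\big(u\ot(f\ot_\rho(g\ot_{\rho'}v))\big)
 =\om\big(u\ot(g\ot_{\rho'}(f\ot_\rho v))\big)\,.
\end{equation}
By linearity we may take $u,f,g,v$ homogeneous, with momentum variables $\bl,\bp,\bp',\bk$. By \eqref{eq:products}, both test functions in \eqref{eq:claim} have the Fourier transform
\begin{equation}\label{eq:integrand}
 \tilde u(\bl)\,\tilde f(\bp)\,\tilde g(\bp')\,\tilde v(\bk)\;
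 E(\bp,\bp')\,E(\bp,\bk)\,E(\bk,\bp')\,,
\end{equation}
with the arguments ordered as $(\bl,\bp,\bp',\bk)$ on the left and as $(\bl,\bp',\bp,\bk)$ on the right. Apply Wick's rule, and fix a partition of these variables into pairs. Its contributions to the two sides differ only in the direction of the lines joining $f$ and $g$. So it suffices to show that reversing {\em one} such line does not change the integral, however the other such lines are directed.

For any choice of directions, $(\bl,\bp,\bp',\bk)$ is paired. Hence $E(\bp,\bp')E(\bp,\bk)=E(\bl,\bp)$ by \eqref{eq:rule}, and the phase in \eqref{eq:integrand} equals $E(\bl,\bp)E(\bk,\bp')$. Let the chosen line join $p_i$ and $p'_m=-p_i$, and fix the momenta of all other lines. Up to a constant factor, \eqref{eq:integrand} becomes
\begin{equation}\label{eq:line}
 \tilde F(-p_m')\,\tilde G(p_m')\,E((-\bl,\bk),p_m')\,.
\end{equation}
Here $F,G\in\Ss_1$ are the partial Fourier transforms of $f,g$ in all variables except the $i$-th and the $m$-th, respectively, evaluated at the fixed momenta. They are supported in $\overline{W_0}$ and $\overline{W_0'}$.

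A line with both ends on $u$, or both ends on $v$, contributes two opposite entries to $(-\bl,\bk)$, and we delete them. Every other line meeting $u$ starts there, and every other line meeting $v$ ends there. The remaining entries therefore form a list $\by$ in $\overline{V_+}$, and \eqref{eq:line} equals $\tilde F(-p_m')\,\tilde G_{\by}(p_m')$.

The two directions of the chosen line correspond to $p_m'=q$ and $p_m'=-q$. Integration with $dw(q)$ thus gives $\om(F\ot G_{\by})$ and $\om(G_{\by}\ot F)$, which agree by Lemma~\ref{lem:twopoint}. Integrating over the other lines finishes the proof.
\end{proof}

\noindent{\em Remark:} If $f$ and $g$ have degree one, each entry of $\by$ comes from a line joining $u$ to $v$ and so occurs twice. Only $R^2$ enters in this case, in agreement with \cite{LST12}. In higher degree, a line joining $u$ to $f$ contributes a single factor of $R$. Commutators of this kind do not occur in the contour arguments mentioned in the Introduction.

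\section{Conclusions}\label{sec:conclusions}

We have reduced the wedge-locality of multiplicative deformations to the locality of the undeformed two-point function. Each hypothesis has a single task. The antisymmetry of $Q$ and the symmetries of $R$ give the rules for the phase $E$, in particular \eqref{eq:rule}. The spectrum condition places $\by$ in the forward cone. Admissibility and the half-sided support of $r$ keep $G_{\by}$ in the left wedge. Lorentz invariance of $w$ or $Q$, a mass gap, and the parity of $d$ play no role.

The argument also shows more than the vanishing of the commutator: every Wick diagram has the same value in both orderings, and keeps this value when any subset of the lines joining the two fields is reversed.

\end{document}
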